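\documentclass[leqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Partially degenerate Venttsel problems]{Venttsel boundary value problems with partially degenerate boundary diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
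We consider oblique Venttsel conditions whose principal matrix is nonnegative and of arbitrary, variable rank. Under a slow variation hypothesis on the degeneracy we prove a Krylov--Safonov estimate for measurable coefficients, and we show that without this hypothesis the estimate can fail even for H\"older coefficients. We then prove classical solvability of quasilinear problems in which the boundary diffusion acts along an arbitrary family of smooth tangential vector fields.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

This paper is concerned with \emph{partially degenerate} Venttsel problems for second-order elliptic equations. The principal matrix of the boundary operator is nonnegative, but it may have a kernel, and the dimension of the kernel may change from point to point. We obtain H\"older estimates for such problems with discontinuous coefficients, and gradient estimates and classical solvability in the quasilinear case.

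A.D.~Venttsel \cite{V59} described the boundary conditions compatible with a diffusion process in a domain $\Omega\subset\R^n$. In the local case they read
$$
-\alpha^{ij}d_id_ju+\beta^iD_iu+\gamma u=g\quad\text{on }\partial\Omega,\qquad \{\alpha^{ij}\}\ge0,\quad \beta\cdot\n\ge0,
$$
where $d$ is the tangential gradient and $\n$ is the outward normal. Nothing in this description makes $\{\alpha^{ij}\}$ positive definite. It is not, for instance, when a surface layer conducts only along a family of fibres.

The linear theory for regular coefficients, degenerate cases included, is due to Luo and Trudinger \cite{LuT91}. Quasilinear problems were taken up in \cite{Lu91,LuT94} and in a series of papers by Apushkinskaya and Nazarov, surveyed in \cite{AN00}. For a uniformly elliptic boundary operator, the starting point is the H\"older estimate of \cite{AN95a}, which needs no regularity of the coefficients. Complete degeneracy, in which the whole matrix vanishes together with the thickness of the surface film, was treated in \cite{AN97,AN98,N04}. Apushkinskaya, Nazarov, Palagachev and Softova \cite{ANPS,ANPS2} developed a Sobolev theory of nondegenerate problems with \textit{VMO} coefficients. More recently, Barles and Chasseigne \cite{BC24} proved comparison principles for viscosity solutions. Partial degeneracy heads the list of degenerate problems in \cite[Section~5]{ANPS}, where its quasilinear case is described as completely open.

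The obstacle appears already in the H\"older estimate. When a half-ball of radius $r$ is scaled to unit size, the boundary diffusion becomes of order $1/r$ in some directions and may vanish in the others. So the problem is a perturbation neither of an elliptic equation on $\partial\Omega$ nor of an oblique derivative problem.

\smallskip

Our first result (Theorem~\ref{holder}) is a H\"older estimate for strictly oblique problems with measurable coefficients. The only hypothesis on the degeneracy is
\begin{equation}\label{slow}
\alpha(x)\le K\big(\alpha(y)+|x-y|^2I\big),\qquad x,y\in\partial\Omega .
\end{equation}
It involves no continuity, and it holds whenever $\alpha$ is comparable, as a quadratic form, to a nonnegative matrix of class $\C^{1,1}$. Some such hypothesis is necessary. By Theorem~\ref{example}, for $n\ge5$ there is no estimate of the modulus of continuity even for harmonic functions, with $\beta=\n$ and $\alpha$ H\"older continuous of any prescribed exponent less than one.

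Our main result (Theorems~\ref{apriori} and \ref{existence}) is the classical solvability of the problem
\begin{align}
-a^{ij}(x,u,Du)D_iD_ju+a(x,u,Du)&=0\quad\text{in }\Omega,\label{eq}\\
-A^{kl}(x,u,Xu)X_kX_lu+b(x,u,Xu,Du)&=0\quad\text{on }\partial\Omega.\label{bc}
\end{align}
Here $X=(X_1,\dots,X_m)$ is an \emph{arbitrary} family of smooth vector fields on $\partial\Omega$; nothing is assumed about its rank, its zeros or its commutators. The matrices $\{a^{ij}\}$ and $\{A^{kl}\}$ are uniformly elliptic. The function $a$ may grow quadratically in $Du$, and $b$ may grow quadratically in $Xu$ and is a nonlinear oblique function of $Du$. The structure conditions are of the natural Ladyzhenskaya--Ural'tseva type, with one further restriction \eqref{A3} on $a^{ij}$ for large gradients, which is void for $a^{ij}=a^{ij}(x,u)$. All estimates are uniform with respect to the degeneracy.

The main new tool is a growth theorem in cylinders adapted to $\alpha$ (Theorem~\ref{growth}). We minimize a supersolution over the short directions of the cylinder and obtain a supersolution of a uniformly elliptic equation in the long ones. Lin's estimate \cite{Lin86} then bounds the normal derivative at one point of most of the short fibres, and Hopf's lemma spreads this bound over the fibre. The use of contact sets is in the spirit of \cite{CC95,Sa07}. The gradient bound comes from Bernstein's method (cf.\ \cite{LT86} for oblique problems), applied in two stages that reflect the different scalings of $Xu$ and $Du$.

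Section~\ref{sec2} contains the notation, the known results that we use, and a Schauder type lemma for vector fields. Sections~\ref{sec3} and \ref{sec4} are devoted to the linear and the quasilinear problem. In Section~\ref{sec5} we discuss the scope of the results and what remains open.

\section{Auxiliary results}\label{sec2}

\subsection{Notation and conventions}
Throughout, $\Omega\subset\R^n$, $n\ge2$, is a bounded domain, $x=(x',x_n)$, and $B_r(x)$ is an open ball, $B_r=B_r(0)$. Repeated indices are summed. We put $d_i=D_i-\n_i\n_jD_j$ and $\jb{p}=(1+|p|^2)^{1/2}$. Symmetric matrices are ordered as quadratic forms, and $I$ is the identity matrix. The class $\CV$ consists of the functions that are $\C^2$ inside the domain under consideration, are $\C^1$ up to the boundary, and have a $\C^2$ trace where the boundary condition is imposed. The letters $C$ and $c$ denote positive constants depending only on the data of the statement being proved.

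\subsection{Uniformly elliptic operators}
Let $L=a^{ij}(x)D_iD_j$, where $\nu\in(0,1]$ and
\begin{equation}\label{L1}
a^{ij}=a^{ji},\qquad \nu I\le\{a^{ij}(x)\}\le\nu^{-1}I. \tag{L1}
\end{equation}

The first statement combines the weak Harnack inequality (\cite{KS80}, \cite[Theorem~4.8]{CC95}) and the one-sided form of Lin's estimate (\cite{Lin86}, \cite[Proposition~3.1]{ASS12}).

\begin{prop}\label{KS}
Let $\CM(S)=\inf\{\operatorname{tr}(GS):\theta_1I\le G\le\theta_2I\}$, $0<\theta_1\le\theta_2$. Let $V\ge0$ be a bounded continuous viscosity solution of $\CM(D^2V)\le F$ in $B_6\subset\R^k$, where $F\ge0$ is a constant. There are $C$ and $\varepsilon\in(0,1)$, depending only on $k,\theta_1,\theta_2$, such that for all $s>0$:
\begin{enumerate}
\item $|\{V\ge s\}\cap B_2|\le Cs^{-\varepsilon}(\inf_{B_1}V+F)^\varepsilon$;
\item for all $y\in B_2$ outside a set of measure at most $Cs^{-\varepsilon}(\sup V+F)^\varepsilon$ there is a polynomial $\varphi$ with $D^2\varphi=-sI$, $\varphi\le V$ in $B_4$ and $\varphi(y)=V(y)$.
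\end{enumerate}
\end{prop}

\begin{lemma}\label{hopf}
Let $\mathcal O\subset\R^n$ be an open convex set of diameter at most $R$, containing a ball $B_{1/2}(x^1)$ that touches $\partial\mathcal O$ at $x^0$. Let $w\in\C^2(\mathcal O)\cap\C^1(\overline{\mathcal O})$, $w\ge0$, $Lw\le0$ and $w(x^0)=0$. Then, for $\delta,s>0$,
$$
\big|\{x\in\mathcal O:\ w(x)>s,\ \dist(x,\partial\mathcal O)\ge\delta\}\big|\le C(n,\nu,R,\delta)\big(|Dw(x^0)|/s\big)^{\varepsilon(n,\nu)} .
$$
\end{lemma}

\begin{proof}
Hopf's barrier in $B_{1/2}(x^1)\setminus B_{1/4}(x^1)$ gives $\inf_{B_{1/4}(x^1)}w\le C|Dw(x^0)|$. Now apply the weak Harnack inequality \cite[Theorem~9.22]{GT01} along chains of balls.
\end{proof}

We also need the solvability of the nondegenerate linear problem.

\begin{prop}[\cite{LuT91}]\label{LT}
Let $\partial\Omega\in\C^\infty$ and $\lambda\in(0,1)$. Let $a^{ij},\alpha^{ij},\beta^i,f,g$ be of class $\C^{0,\lambda}$, let \eqref{L1} hold, let $\{\alpha^{ij}\}$ be uniformly positive on tangent vectors, and let $\beta\cdot\n\ge\nu$. Then the problem
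$$
Lu=f\ \text{ in }\Omega,\qquad -\alpha^{ij}d_id_ju+\beta^iD_iu+u=g\ \text{ on }\partial\Omega
$$
has a unique solution in $\C^{2,\lambda}(\overline\Omega)$. Its norm is bounded in terms of $\Omega$, $\lambda$, the ellipticity constants and the $\C^{0,\lambda}$-norms of the data.
\end{prop}

\subsection{A Schauder type lemma for vector fields}
No bracket condition is needed in the next lemma, because the function is already known to be of class $\C^{1,\lambda}$. The proof uses a simple form of the lifting idea of \cite{RS76} and the summation argument of \cite{W06}.

\begin{lemma}\label{schauder}
Let $X_1,\dots,X_m$ be smooth vector fields on a smooth closed manifold $\Sigma$. Let $\{A^{kl}(x)\}$ be symmetric with $\nu I\le\{A^{kl}\}\le\nu^{-1}I$, let $u\in\C^2(\Sigma)$, and put $G=A^{kl}X_kX_lu$. For $\lambda\in(0,1)$, the norms $\|X_kX_lu\|_{\C^{0,\lambda/3}(\Sigma)}$ are bounded in terms of $\Sigma$, $m$, $\nu$, $\lambda$, the $\C^2$-norms of the fields, the $\C^{0,\lambda}$-norms of $A^{kl}$ and $G$, and $\|u\|_{\C^{1,\lambda}(\Sigma)}$.
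\end{lemma}

\begin{proof}
The commutators $[X_k,X_l]u$ are bounded in $\C^{0,\lambda}$, so only the symmetric part of $\{X_kX_lu\}$ has to be estimated. Put $M_2=1+\max_{k,l}\sup_\Sigma|X_kX_lu|$. In local coordinates write $X_k=\sigma_k\cdot D$. Fix a point $x^0$ and set, for $\tau\in\R^m$,
$$
\pi(\tau)=x^0+\tau_k\sigma_k(x^0)+\tfrac12\tau_k\tau_l(X_k\sigma_l)(x^0),\qquad U(\tau)=u(\pi(\tau)).
$$
Then $D_kD_lU(0)=\frac12(X_kX_l+X_lX_k)u(x^0)$. In the variables $(x,\tau)$ define
$$
\widehat X_k=X_k+\partial_{\tau_k},\quad \mathcal A=A^{kl}(x^0)\widehat X_k\widehat X_l,\quad \zeta=x-\pi(\tau),\quad \tilde u=u(x)-Du(x^0)\cdot\zeta .
$$
Let $s\le s_0$, with $s_0$ small. On the set $\{|\tau|\le s,\ |\zeta|\le s\}$ we have $|\widehat X_k\zeta|\le Cs$ and, by the symmetry of $A^{kl}$, also $|\mathcal A\zeta|\le Cs$. Consequently, on this set,
$$
\big|\mathcal A|\zeta|^2\big|\le Cs^2,\qquad |\mathcal A\tilde u-G(x^0)|\le CM_2s^\lambda,\qquad |\tilde u-U(\tau)|\le Cs^\lambda|\zeta| .
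$$
Let $h_s(\tau)$ solve $A^{kl}(x^0)D_kD_lh_s=G(x^0)$ in $B_s\subset\R^m$, with $h_s=U$ on $\partial B_s$. For a suitable $C_0$ the two functions
$$
\Theta=\pm(\tilde u-h_s)-s^{\lambda-2}|\zeta|^2+C_0M_2s^\lambda|\tau|^2
$$
satisfy $\mathcal A\Theta>0$, and so have no interior maximum. At a maximum point, comparison with the value at $\zeta=0$ gives $|\zeta|\le Cs^2<s$. Hence $|\tau|=s$ there, and $\max\Theta\le CM_2s^{2+\lambda}$. Taking $\zeta=0$, we find
$$
|U-h_s|\le CM_2s^{2+\lambda}\quad\text{in }B_s .
$$

The difference $h_s-h_{s/2}$ solves a homogeneous equation with constant coefficients, so its derivatives of order $j\le3$ are bounded in $B_{s/4}$ by $CM_2s^{2+\lambda-j}$. Also $|h_{s_0}|\le C$. Summing over $s=2^{-i}s_0$, we see that the second-order Taylor polynomials of $h_s$ at $0$ converge to a polynomial $\Pi$ such that
$$
|D^2\Pi|\le C(s_0^{-2}+M_2s_0^\lambda),\qquad |U-\Pi|\le C(M_2+s_0^{-3})|\tau|^{2+\lambda}\ \text{ in }B_{s_0/4}.
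$$
In particular, $D^2\Pi=D^2U(0)$. Since $x^0$ is arbitrary, $M_2\le C(s_0^{-2}+M_2s_0^\lambda)$. Fixing $s_0$ small, we get $M_2\le C$.

For a unit vector $e\in\R^m$ it follows that
$$
e_ke_lX_kX_lu(x^0)=s^{-2}\big(U(se)+U(-se)-2U(0)\big)+O(s^\lambda).
$$
The first term on the right is Lipschitz in $x^0$ with constant $Cs^{-2}$. To compare two nearby points $x^0$ and $x^1$, take $s=|x^0-x^1|^{1/3}$.
\end{proof}

\section{The linear Venttsel problem}\label{sec3}

Let $\partial\Omega\in\C^2$. Together with $L$ we consider the boundary operator
$$
B=\alpha^{ij}(x)d_id_j-\beta^i(x)D_i ,
$$
where $\alpha=\{\alpha^{ij}\}$ is symmetric, $\alpha\n=0$, and, for some $K\ge1$,
\begin{gather}
0\le\alpha\le\nu^{-1}I,\qquad |\beta|\le\nu^{-1},\qquad \beta\cdot\n\ge\nu,\tag{B1}\label{B1}\\
\alpha(x)\le K\big(\alpha(y)+|x-y|^2I\big)\quad\text{for all }x,y\in\partial\Omega.\tag{B2}\label{B2}
\end{gather}
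No regularity of the coefficients is assumed.

Condition \eqref{B2} holds if $\alpha^{ij}=A^{kl}(x)\sigma_k^i\sigma_l^j$, where the tangential fields $\sigma_k$ are Lipschitz and $\nu I\le\{A^{kl}\}\le\nu^{-1}I$. Indeed,
$$
|\sigma_k(x)\cdot\xi|^2\le2|\sigma_k(y)\cdot\xi|^2+C|x-y|^2|\xi|^2 .
$$
For the same reason it holds, on a smooth boundary, if $\alpha$ is comparable to a nonnegative $\C^{1,1}$ matrix: the square root of a nonnegative $\C^{1,1}$ function is Lipschitz. The same inequality shows that \eqref{B2} is preserved, with another $K$, by a $\C^2$ change of variables. So are \eqref{L1} and \eqref{B1}.

We therefore begin with the flat case. Let the operators be given in $\{|x'|\le1,\ 0\le x_n\le1\}$, with the boundary condition on $\{x_n=0\}$, and regard $\alpha$ as a matrix of order $n-1$. Put
$$
T_r=\big(r\alpha(0)+r^2I\big)^{1/2},\qquad \CQ_r=\{x:\ |T_r^{-1}x'|\le1,\ 0\le x_n\le r\}.
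$$
These cylinders increase with $r$, and for $r\le1\le\rho$
\begin{equation}\label{cyl}
B_r\cap\{x_n\ge0\}\subset\CQ_r\subset B_{C\sqrt r},\qquad \rho\,\CQ_r\subset\CQ_{\rho^2r}.
\end{equation}

\begin{thm}\label{growth}
Assume \eqref{L1}, \eqref{B1}, \eqref{B2}, and let $\theta\in(0,1)$. There are $\Lambda>1$, $r_0>0$ and $M$, depending only on $n,\nu,K,\theta$, with the following property. If $r\le r_0$ and a function $u\in\CV$, nonnegative in $\CQ_{\Lambda r}$, satisfies there
$$
Lu\le r^{-2}\ \text{ for }x_n>0,\qquad Bu\le r^{-1}\ \text{ for }x_n=0,\qquad \min_{\CQ_r}u\le1,
$$
then $|\{u>M\}\cap\CQ_r|\le\theta|\CQ_r|$.
\end{thm}

\begin{proof}
Let $\rho\ge8$ be a large parameter, to be fixed at the end, and put $\Lambda=9\rho^2$, $\kappa=(n\rho^4)^{-1/2}$. The constants $C$ below do not depend on $\rho$.

\smallskip
\textit{Step 1: long and short variables.} Rotate so that $\alpha(0)=\diag(\lambda_i)$. Put $\kappa_i=(1+\lambda_i/r)^{-1/2}$ for $i<n$, and $\kappa_n=1$. In the variables $\xi_i=\kappa_ix_i/r$ the cylinder $\CQ_r$ becomes $\CQ=\{|\xi'|\le1,\ 0\le\xi_n\le1\}$, and
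$$
\widetilde L:=r^2L=\sum\kappa_i\kappa_ja^{ij}\partial_i\partial_j,\qquad
\widetilde B:=rB=\tilde\alpha^{ij}\partial_i\partial_j-\sum\kappa_i\beta^i\partial_i,
$$
where $\tilde\alpha=rT_r^{-1}\alpha T_r^{-1}$. Thus $\widetilde Lu\le1$ and $\widetilde Bu\le1$. Write $\xi=(y,z,t)$, where $t=\xi_n$ and $y\in\R^k$ consists of the coordinates with $\kappa_i\le\kappa$. We work in the set $\{|y|\le8,\ |z|\le2\rho,\ 0\le t\le2\rho\}$, which lies in the image of $\CQ_{\Lambda r}$ by \eqref{cyl}. There, if $r\le r_0(\rho)$,
$$
|x'|^2\le64(r/\nu+r^2)+4\rho^2r^2\kappa^{-2}\le C_1r,\qquad C_1=1+64/\nu .
$$
Applying \eqref{B2} in both directions, we obtain
$$
\diag\big(K^{-1}(1-\kappa_i^2)-C_1\kappa_i^2\big)\le\tilde\alpha\le KC_1I .
$$
So for large $\rho$ the eigenvalues of the $y$-block of $\tilde\alpha$ lie between $\theta_1=(2K)^{-1}$ and $\theta_2=KC_1$. Let $\CM$ be the operator of Proposition~\ref{KS} with these constants.

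\smallskip
\textit{Step 2: an inequality in the long variables.} Let $N=2n\nu^{-2}$ and $\psi(z,t)=|z|^2+N(2\rho t-t^2)$. For $y\in\R^k$ define
$$
U(y)=\min\Big\{u(\bar y,z,t)+\psi(z,t)+\tfrac12\rho^4|y-\bar y|^2:\ |\bar y|\le7,\ |z|\le\rho,\ 0\le t\le\rho\Big\}
$$
and $V=\min\{U,\rho^2\}$. Then $V\ge0$ and $\inf_{B_1}V\le2+2N\rho$.

Suppose that $|y|<6$, $U(y)<\rho^2$, and that a quadratic polynomial $\varphi$ with Hessian $S$ touches $U$ from below at $y$. Any minimizer $\bar\xi=(\bar y,\bar z,\bar t)$ satisfies
\begin{equation}\label{minim}
|\bar z|<\rho,\quad \bar t<\rho,\quad |y-\bar y|\le\sqrt2/\rho,\quad D\varphi(y)=\rho^4(y-\bar y),\quad S\le\rho^4I .
\end{equation}
By the definition of $U$, the function
$$
w=u-\Phi,\qquad \Phi(\eta,z,t)=\varphi(\eta+y-\bar y)-\psi(z,t)-\tfrac12\rho^4|y-\bar y|^2,
$$
has a local minimum, equal to zero, at $\bar\xi$.

Assume first that $S\ge-n\rho^4I$. By the choice of $\kappa$ and $N$,
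\begin{equation}\label{LPhi}
\widetilde L\Phi\ge2N\nu-3(n-1)/\nu>2,\qquad\text{so that}\quad\widetilde Lw<-1 .
\end{equation}
Therefore $\bar t=0$. At $\bar\xi$ the tangential gradient of $w$ vanishes, its tangential Hessian is nonnegative, and $\partial_tw\ge0$. Hence $\widetilde Bw\ge\nu\partial_tw$ there. Since $\kappa|D\varphi(y)|\le\rho$, we also have $\widetilde B\Phi(\bar\xi)\ge\CM(S)-C\rho$. It follows that
\begin{equation}\label{key}
\CM(S)+\nu\,\partial_tw(\bar\xi)\le C\rho,\qquad \partial_tw(\bar\xi)\ge0 .
\end{equation}
If instead $S$ has an eigenvalue below $-n\rho^4$, then $\CM(S)\le0$ because $S\le\rho^4I$. Finally, where $U\ge\rho^2$ the function $V$ attains its maximum, and every test function from below has $S\le0$. We conclude that
$$
\CM(D^2V)\le C\rho\quad\text{in }B_6\text{ in the viscosity sense.}
$$

\smallskip
\textit{Step 3: most fibres contain a contact point.} Let $G$ be the Borel set of those $y\in B_2$ for which $V(y)<\rho^2$ and there is a polynomial as in Proposition~\ref{KS}(2) with $s=\rho^3$. The two parts of that proposition give $|B_2\setminus G|\le C\rho^{-\varepsilon}$.

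The function $h=\frac12|y|^2-\rho^{-4}U$ is a maximum of affine functions, hence convex. At each $y\in G$ it is differentiable, with $Dh(y)=\bar y$. At almost every $y\in G$ it is twice differentiable, and there $D^2U\ge-\rho^3I$ and $\CM(D^2U)\le C\rho$. These inequalities give $D^2U\le C\rho^3I$, that is, $D^2h\ge(1-C/\rho)I$. The absolutely continuous part of the Monge--Amp\`ere measure of $h$ has density $\det D^2h$ (see \cite[Section~4]{Mc97}). Hence $G_1=Dh(G)$ satisfies $|G_1|\ge(1-C/\rho)^k|G|$. By \eqref{minim}, $G_1\subset B_{2+2/\rho}$. Thus
\begin{equation}\label{G1}
|B_1\setminus G_1|\le|B_{2+2/\rho}|-|G_1|\le C\rho^{-\varepsilon}.
\end{equation}

\smallskip
\textit{Step 4: the estimate on a fibre.} Fix $\bar y\in G_1\cap B_1$ and the corresponding $y$, $\varphi$, $\bar\xi$ and $w$. Now $S=-\rho^3I$, so \eqref{key} gives $0\le\partial_tw(\bar\xi)\le C\rho^3$. Moreover, $w\ge0$ and $u\le w+\rho^2$ in the whole set
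$$
\{|\eta-\bar y|\le1,\ |z|\le2\rho,\ 0\le t\le\rho\}.
$$
Indeed, $\varphi\le V$ in $B_4$. For $|z|\le\rho$ the inequality $w\ge0$ follows from $\varphi\le U$, and for $|z|\ge\rho$ we have $\Phi\le0$ because $\varphi\le\rho^2$.

Pass to the isotropic variable $x/r=(Y,Z,t)$, in which $\widetilde L$ satisfies \eqref{L1}. Let $\bar Y$ correspond to $\bar y$. The convex set
$$
\mathcal O=\{|Y-\bar Y|<1,\ |z|<2\rho,\ 0<t<\rho\}
$$
has diameter at most $C\rho/\kappa$ and contains a ball of radius $1/2$ touching $\{t=0\}$ at the contact point. Its subset
$$
\mathcal F(\bar y)=\{|Y-\bar Y|\le\tfrac12,\ |z|\le1,\ 1/\rho\le t\le1\}
$$
has measure at least $c$ and lies at distance at least $1/\rho$ from $\partial\mathcal O$. By \eqref{LPhi} and Lemma~\ref{hopf}, there is $M=M(n,\nu,K,\rho)$ such that
$$
|\{u>M\}\cap\mathcal F(\bar y)|\le\rho^{-1}|\mathcal F(\bar y)| .
$$

Choose a maximal $\frac12$-separated family among the points $\bar Y$. The corresponding sets $\mathcal F(\bar y)$ have bounded overlap, lie in $\{|y|\le2,\ |z|\le1,\ t\le1\}$, and cover $\CQ\cap\{y\in G_1\cap B_1,\ t\ge1/\rho\}$. Together with \eqref{G1} this gives
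$$
|\{u>M\}\cap\CQ|\le C\rho^{-\varepsilon}|\CQ| ,
$$
and it remains to take $\rho$ large.

If $k=0$, then $U\le2+2N\rho<\rho^2$ is a number. In that case we take $\Phi=U-\psi$, omit Step~3, and use a single fibre in Step~4.
\end{proof}

From now on $\Lambda$ and $r_0$ are those corresponding to $\theta=1/3$.

\begin{cor}\label{decay}
In the flat case, let $w\in\CV$, $|w|\le M_0$, and
$$
Lw\ge-\mu|Dw|^2-F,\qquad Bw\ge-\mu\,\alpha^{ij}d_iw\,d_jw-F
$$
with constants $\mu,F\ge0$. Let $r\le r_0$ and $\overline w=\max_{\CQ_{\Lambda r}}w$. If $w\le\overline w-\omega$ on at least half of $\CQ_r$, then
$$
\max_{\CQ_r}w\le\overline w-c\,\omega+CFr ,
$$
where $c$ and $C$ depend only on $n,\nu,K$ and $\mu M_0$.
\end{cor}

\begin{proof}
We may assume that $M_0=1$ and $F,\omega>0$. Put $s=(\mu+1)/\nu$ and $g=1-e^{s(w-\overline w)}$. In $\CQ_{\Lambda r}$ the function $g$ is comparable to $\overline w-w$, and $Lg\le sF$, $Bg\le sF$. Apply Theorem~\ref{growth} to $g/(\min_{\CQ_r}g+sFr)$. It yields a point at which both $\overline w-w\ge\omega$ and $g\le M(\min_{\CQ_r}g+sFr)$. The claim follows.
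\end{proof}

\begin{thm}\label{holder}
Let $\partial\Omega\in\C^2$ and assume \eqref{L1}, \eqref{B1}, \eqref{B2}. Let $u\in\CV$, $|u|\le M_0$, and
$$
|Lu|\le\mu|Du|^2+F\ \text{ in }\Omega,\qquad |Bu|\le\mu\,\alpha^{ij}d_iu\,d_ju+F\ \text{ on }\partial\Omega,
$$
with constants $\mu,F\ge0$. Then
$$
\|u\|_{\C^{0,\lambda}(\overline\Omega)}\le C(M_0+F),
$$
where $\lambda>0$ and $C$ depend only on $n$, $\nu$, $K$, $\mu M_0$ and $\Omega$.
\end{thm}

\begin{proof}
Normalize $M_0=1$ and flatten the boundary near a point $x^0\in\partial\Omega$. The bounded first-order terms that appear in $L$ are absorbed by increasing $\mu$ and $F$. One of the functions $\pm u$ satisfies the hypothesis of Corollary~\ref{decay} with $\omega=\frac12\osc_{\CQ_{\Lambda r}}u$. Hence
$$
\osc_{\CQ_r}u\le(1-c)\osc_{\CQ_{\Lambda r}}u+C(1+F)r .
$$
Iteration (\cite[Lemma~8.23]{GT01}) and \eqref{cyl} give the local estimate
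\begin{equation}\label{local}
|u(x)-u(x^0)|\le C(1+F)|x-x^0|^\lambda .
\end{equation}
For $B_R(x)\subset\Omega$ and $r\le R$, the same argument with the usual weak Harnack inequality gives the known bound
$$
\osc_{B_r(x)}u\le C(r/R)^\lambda\big(\osc_{B_R(x)}u+FR^2\big).
$$
Take $R=\dist(x,\partial\Omega)$ and combine the two estimates.
\end{proof}

\begin{remark}
Bounded lower-order terms can be included in $\mu$ and $F$. The results above also hold for strong solutions $u\in W^2_p(\Omega)\cap W^2_q(\partial\Omega)$ with $p>n$, $q>n-1$. Such functions belong to $\C^1(\overline\Omega)$, and Lemma~\ref{hopf} applies to them. In Step~2 one evaluates the operators not at $\bar\xi$ but at the nearby points supplied by Bony's maximum principle \cite{Bo67}.
\end{remark}

We now show that \eqref{local} fails if $|x-y|^2$ in \eqref{B2} is replaced by $|x-y|^\lambda$ with $\lambda<1$. The example is built on the quadratic form that commonly produces saddle functions in $\R^4$ (cf.\ \cite{Mo20}).

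\begin{thm}\label{example}
Let $n\ge5$ and $\lambda\in(0,1)$. For $\epsilon\in(0,1)$ there are harmonic functions $u_\epsilon\in\C^\infty(\{x_n\ge0\})$ and matrices $\alpha_\epsilon\ge0$ of rank at most one such that
$$
-\alpha_\epsilon^{ij}d_id_ju_\epsilon+\partial_\n u_\epsilon=0\quad\text{on }\{x_n=0\}.
$$
The functions $u_\epsilon$ are uniformly bounded, and the matrices $\alpha_\epsilon$ are uniformly bounded in $\C^{0,\lambda}$, on $\{|x'|\le1\}$. Nevertheless, $u_\epsilon(\epsilon e_1)-u_\epsilon(0)\ge c>0$ for all $\epsilon$.
\end{thm}

\begin{proof}
It suffices to take $n=5$, since dummy variables can be added. Write $x=(z,t)$ with $z=(z',z'')\in\R^2\times\R^2$, and put $r=|z|$, $H=|z'|^2-|z''|^2$, $\delta=(1-\lambda)/2$. The Kelvin transform $H(z)|x|^{-7}$ is harmonic, and therefore so is
$$
u_\epsilon(z,t)=H(z)\int_\epsilon^\infty\frac{s^4(1+s^\delta)\,ds}{(r^2+(t+s)^2)^{7/2}} .
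$$
Its trace is $g=H\Psi(r)$, where $\Psi=\Psi_0+\Psi_\delta$ and
\begin{equation}\label{Psi}
r^2\Psi_\kappa(r)=r^\kappa\int_{\epsilon/r}^\infty\frac{s^{4+\kappa}\,ds}{(1+s^2)^{7/2}},\qquad\kappa=0,\delta .
\end{equation}
This shows that $|u_\epsilon|\le C$ for $r\le1$, that $u_\epsilon(0)=0$ and that $u_\epsilon(\epsilon e_1)\ge c$.

Put $\varrho=(r^2+\epsilon^2)^{1/2}$. Each $\Psi_\kappa$ is positive, decreasing in $r$, smooth in $z$ and homogeneous of degree $\kappa-2$ in $(z,\epsilon)$. The integral in \eqref{Psi} increases with $r$, so $2\Psi_\kappa+r\Psi_\kappa'\ge\kappa\Psi_\kappa$. Hence
$$
J_\pm:=2\Psi\pm H\Psi'/r\ge2\Psi+r\Psi'\ge\delta\Psi_\delta\ge c\varrho^{\delta-2}.
$$
Let $e'$ and $e''$ be unit vectors orthogonal to $z$ in the $z'$-plane and the $z''$-plane. Then $D^2g(e',e')=J_+$ and $D^2g(e'',e'')=-J_-$. Further, $\partial_\n u_\epsilon=H\,\Xi$, where
$$
\Xi=7\int_\epsilon^\infty s^5(1+s^\delta)(r^2+s^2)^{-9/2}\,ds>0 .
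$$
So the boundary condition holds with
$$
\alpha_\epsilon=\frac{H_+\Xi}{J_+}\,e'\otimes e'+\frac{H_-\Xi}{J_-}\,e''\otimes e'',\qquad H_\pm=\max\{\pm H,0\}.
$$
The matrices $H_+e'\otimes e'$ and $H_-e''\otimes e''$ are locally Lipschitz and homogeneous of degree two. For $r\le1$ homogeneity gives $\Xi+\varrho|D\Xi|\le C\varrho^{-3}$ and $|DJ_\pm|\le C\varrho^{-3}$. Thus $|\alpha_\epsilon|\le C\varrho^{1-\delta}$ and $|D\alpha_\epsilon|\le C\varrho^{-2\delta}\le C|z|^{\lambda-1}$, which yields the uniform $\C^{0,\lambda}$ bound.
\end{proof}

\section{The quasilinear Venttsel problem}\label{sec4}

We turn to the problem \eqref{eq}--\eqref{bc}. Let $\partial\Omega\in\C^\infty$, and let $X_k=\sigma_k^id_i$, $k=1,\dots,m$, where $\sigma_k$ are smooth tangential vector fields. The functions $a^{ij}(x,z,p)$, $a(x,z,p)$, $A^{kl}(x,z,q)$ and $b(x,z,q,p)$ are of class $\C^2$. Here $z\in\R$, $p\in\R^n$, $q\in\R^m$, and $x$ ranges over $\overline\Omega$ or $\partial\Omega$. The matrices are symmetric, and for all values of the arguments
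\begin{gather}
\nu I\le\{a^{ij}\}\le\nu^{-1}I,\tag{A1}\label{A1}\\
\nu I\le\{A^{kl}\}\le\nu^{-1}I,\qquad b_p\cdot\n\ge\nu.\tag{V1}\label{V1}
\end{gather}
The remaining conditions are required for $|z|\le M_0$ only. In the domain we assume
\begin{equation}\tag{A2}\label{A2}
\jb p|a^{ij}_p|+|a^{ij}_z|+|a^{ij}_x|\le\mu,\qquad |a|+\jb p|a_p|+|a_z|+|a_x|\le\mu\jb p^2,
\end{equation}
and that \emph{one} of the following two bounds holds throughout:
\begin{equation}\tag{A3}\label{A3}
\text{(a)}\quad |a^{ij}_p|\le\mu\jb p^{-2},\qquad\qquad\text{(b)}\quad |a^{ij}_z|+|p\cdot a^{ij}_p|\le\mu\jb p^{-1}.
\end{equation}
Case (a) contains all coefficients $a^{ij}(x,z)$. Case (b) contains all smooth functions of $x$ and of the unit normal $(p,-1)/\jb p$ to the graph, such as $\delta_{ij}+(s-2)p_ip_j\jb p^{-2}$ with $s>1$. On the boundary we assume
\begin{equation}\tag{V2}\label{V2}
\begin{gathered}
\jb q|A^{kl}_q|+|A^{kl}_z|+|A^{kl}_x|+|b_p|\le\mu,\\
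|b|+\jb q|b_q|+|b_z|+|b_x|\le\mu\big(\jb q^2+|p|\big).
\end{gathered}
\end{equation}

If $\alpha^{ij}=A^{kl}\sigma_k^i\sigma_l^j$, then
\begin{equation}\label{convert}
A^{kl}X_kX_l=\alpha^{ij}d_id_j+A^{kl}(X_k\sigma_l^j)d_j .
\end{equation}
The last term can be moved into $b$ without affecting the form of \eqref{V1} and \eqref{V2}. So \eqref{bc} may equally be written with the principal part $-\alpha^{ij}(x,u,Xu)d_id_ju$.

\begin{thm}\label{apriori}
Assume \eqref{A1}--\eqref{A3}, \eqref{V1} and \eqref{V2}. Every solution $u\in\C^3(\overline\Omega)$ of \eqref{eq}--\eqref{bc} with $|u|\le M_0$ satisfies
\begin{equation}\label{main}
\|u\|_{\C^{1,\lambda}(\overline\Omega)}+\sum_{k,l}\|X_kX_lu\|_{\C^{0,\lambda}(\partial\Omega)}\le C ,
\end{equation}
where $\lambda\in(0,1)$ and $C$ depend only on $n$, $m$, $\nu$, $\mu$, $M_0$, $\Omega$ and an upper bound for the $\C^2$-norms of $\sigma_k$.
\end{thm}

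\begin{proof}
Write $b(x,u,Xu,Du)=b(x,u,Xu,0)+\tilde\beta\cdot Du$, where $\tilde\beta$ is an average of $b_p$. By \eqref{convert}, Theorem~\ref{holder} applies, and
\begin{equation}\label{uH}
\|u\|_{\C^{0,\gamma}(\overline\Omega)}\le C\quad\text{for some }\gamma\in(0,\tfrac12].
\end{equation}

Let $t=\dist(x,\partial\Omega)$ and $\Omega_T=\{x\in\overline\Omega:t\le T\}$, where $T\le1$ is small and depends only on the data. Identify $\Omega_T$ with $\partial\Omega\times[0,T]$, and extend the fields $X_k$ and $d_i$ independently of $t$. In $\Omega_T$ put
$$
v=(d_1u,\dots,d_nu),\quad q=Xu,\qquad M=\max\{1,\max_{\Omega_T}|v|\},\quad Q=\max_{\Omega_T}|q| .
$$
From now on all coefficients are evaluated along $u$. We set $L=a^{ij}D_iD_j$ and introduce the linearized operators
\begin{align*}
\CL&=L+e^hD_h,& e^h&=a^{ij}_{p_h}D_iD_ju-a_{p_h},\\
\CB&=A^{kl}X_kX_l+f^hX_h-b_{p_i}D_i,& f^h&=A^{kl}_{q_h}X_kX_lu-b_{q_h}.
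\end{align*}
If $W\in\CV$ has a local maximum at an interior point, then $\CL W\le0$ there; if at a boundary point, then $\CB W\le0$. Note also that $\nu\le\CB t\le\mu$. We abbreviate
\begin{gather*}
P=\jb{Du},\qquad J=|D^2u|+P^2,\qquad \vartheta=\sum_{i,j}\big(|a^{ij}_z|+|Du\cdot a^{ij}_p|\big)\le C,\\
E=|Xq|+\jb q^2+|v| ,
\end{gather*}
where $Xq=\{X_kX_lu\}$. The equation determines the second normal derivative in terms of the other derivatives. The boundary condition gives
$$
\nu|\partial_\n u|\le|b(x,u,q,Du)-b(x,u,q,du)|\le CE .
$$
Therefore
\begin{equation}\label{basic}
\begin{gathered}
|e|\le CJ/P\ \text{ in }\Omega,\qquad J\le C(|Dv|+P^2)\ \text{ in }\Omega_T,\\
P\le CE,\qquad |f|\le CE/\jb q\qquad\text{on }\partial\Omega .
\end{gathered}
\end{equation}
In particular,
\begin{equation}\label{Lu}
|\CL u|\le C(\vartheta J+P^2),\qquad |\CB u|\le CE .
\end{equation}
Differentiation of \eqref{eq} gives
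\begin{equation}\label{diff}
\CL(D_hu)=-(a^{ij}_{x_h}+a^{ij}_zD_hu)D_iD_ju+a_{x_h}+a_zD_hu .
\end{equation}

The bound for $M$ is obtained in four lemmata. The first uses only the equation in $\Omega$ and is essentially classical.

\begin{lemma}\label{interior}
We have $P\le C\min\{t^{\gamma-1},Mt^{-\gamma/2}\}$ in $\Omega_T$, and $P\le C$ in $\Omega\setminus\Omega_T$.
\end{lemma}

\begin{proof}
Let $B_\rho(x^1)\subset\Omega$ and $\omega=\rho+\osc_{B_\rho(x^1)}u$. We claim that, for small $\rho$,
\begin{equation}\label{intgrad}
|Du(x^1)|\le C\omega/\rho .
\end{equation}
Put $\eta=1-|x-x^1|^2/\rho^2$ and $G=\max_{\overline{B_\rho(x^1)}}\eta|Du|$; we may assume $G\ge2$. For $\delta\le1/2$ consider
$$
W=\eta^2|Du|^2+\delta G^2\omega^{-2}(u-u(x^1))^2 .
$$
At its maximum point $\eta^2|Du|^2\ge G^2/2$, so this point is interior. There, by \eqref{basic}--\eqref{diff} and Cauchy's inequality,
\begin{align*}
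0\ge\CL W&\ge\tfrac\nu2\eta^2|D^2u|^2-C(G^2+\rho^{-2})|Du|^2+\delta G^2\omega^{-2}\big(2\nu|Du|^2-C\omega J\big)\\
&\ge\Big(G^2\omega^{-2}\big(2\nu\delta-C\delta^2-C\omega\big)-C\rho^{-2}\Big)|Du|^2 .
\end{align*}
Fix $\delta$ small. By \eqref{uH}, $\omega$ is small together with $\rho$, and \eqref{intgrad} follows. With \eqref{uH} this proves all the assertions except the one involving $M$.

Let $x^0\in\partial\Omega$ and $s=1-\gamma/2$. The functions $h=\exp\big(\pm\frac\mu\nu(u-u(x^0))\big)-1$ are bounded and satisfy $Lh\ge-C$ in $\Omega$ and $h\le CM|x-x^0|^s$ on $\partial\Omega$. If $T$ is small and $C_0$ is large, the function $\phi=C_0t^s+|x-x^0|^s$ satisfies $L\phi\le-t^{s-2}$ in $\Omega_T$. The maximum principle gives $h\le CM\phi$, that is, $|u(x)-u(x^0)|\le CM|x-x^0|^s$. Now apply \eqref{intgrad} with $\rho=t(x^1)$.
\end{proof}

\begin{lemma}\label{ineq}
Let $S\ge\max\{M,Q^2\}$ and $w=c_1|v|^2/M^2+c_2|q|^2/S$, where $c_1,c_2\in[\frac14,1]$. Then
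\begin{align}
\CL w&\ge\tfrac\nu4M^{-2}|Dv|^2-C(\vartheta+S^{-1/2})|Dv|-CP^2&&\text{in }\Omega_T,\label{Lw}\\
\CB w&\ge cE^2/S-CS&&\text{on }\partial\Omega.\label{Bw}
\end{align}
\end{lemma}

\begin{proof}
Let $Z=\zeta^hD_h$ be one of the fields $X_k$, $d_i$. We have
$$
\CL(Zu)=\zeta^h\CL(D_hu)+2a^{ij}D_i\zeta^hD_jD_hu+D_hu\,\CL\zeta^h .
$$
By \eqref{basic} and \eqref{diff},
\begin{equation}\label{LZ}
|\CL(Zu)|\le CJ+C|Zu|(\vartheta J+P^2).
\end{equation}
Applying $Z$ to \eqref{bc}, we get
\begin{align*}
\CB(Zu)={}&-A^{kl}[Z,X_kX_l]u-f^h[Z,X_h]u+b_{p_i}[Z,D_i]u\\
&-(\zeta\cdot A^{kl}_x+A^{kl}_zZu)X_kX_lu+\zeta\cdot b_x+b_zZu .
\end{align*}
Commutators of tangential fields are tangential, and
$$
[Z,X_kX_l]=X_l[Z,X_k]+X_k[Z,X_l]+[[Z,X_k],X_l].
$$
So $|[Z,X_kX_l]u|\le C(|Xv|+|v|)$, and
\begin{equation}\label{BZ}
|\CB(Zu)|\le C\big(|Xv|+\jb{Zu}E+|v|E/\jb q\big).
\end{equation}
From \eqref{LZ}, \eqref{BZ} and Cauchy's inequality we obtain
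\begin{equation}\label{v2}
\CL|v|^2\ge\nu|Dv|^2-C\jb v^2P^2,\qquad \CB|v|^2\ge\nu|Xv|^2-C\jb v^2E,
\end{equation}
as well as
\begin{align*}
\CL|q|^2&\ge-C|q|J-C|q|^2(\vartheta J+P^2),\\
\CB|q|^2&\ge2\nu|Xq|^2-C|q||Xv|-C(\jb q^2+|v|)E .
\end{align*}
Now \eqref{Lw} follows from \eqref{basic}. On the boundary,
$$
\CB w\ge\tfrac\nu4M^{-2}|Xv|^2-CS^{-1/2}|Xv|+\tfrac\nu2S^{-1}|Xq|^2-CE .
$$
The first two terms add up to at least $-CM^2/S\ge-CS$. Since $E\le|Xq|+3S$, this gives \eqref{Bw}.
\end{proof}

The next lemma shows that derivatives along the fields $X_k$ count as derivatives of order one half.

\begin{lemma}\label{half}
There is $\Gamma\ge1$, depending only on the data, such that $Q^2\le\Gamma M$.
\end{lemma}

\begin{proof}
We choose constants $N,N_1\ge1$, then $R\le T/2$, and finally $\Gamma\ge N_1+R^{-4}$. The constants $C$ and $c$ in this proof depend on none of them. Suppose that $S:=Q^2>\Gamma M$, and let $|q(x^*)|=Q$. By Lemma~\ref{interior}, $t(x^*)\le R$ if $\Gamma$ is large.

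Put
$$
\ell(t)=\min\{M,t^{\gamma-1}\},\qquad F(t)=t^{-\gamma}\ell(t)^2,\qquad \Psi(t)=\int_0^t\!\int_s^\infty F(\tau)\,d\tau\,ds .
$$
Direct integration and Lemma~\ref{interior} give, in $\Omega_T$,
\begin{equation}\label{ell}
0\le\Psi'\le C\ell,\quad \Psi\le Ct^\gamma,\quad \jb v\le C\ell,\quad tP\le C,\quad \ell P\le Ct^{\gamma/2}F .
\end{equation}
Let $H=t^{2-\gamma}|v|^2-N_1\Psi(t)$ in case (a) of \eqref{A3}, and $H=0$ in case (b). On $\overline\Omega\cap\overline{B_R(x^*)}$ consider
$$
W=\frac{|q|^2}S+\frac{|v|^2}{4M^2}+N(u-u(x^*))^2-\frac{|x-x^*|^2}{R^2}+H .
$$
By \eqref{uH} and \eqref{ell} we can take $R$ so small that $N|u-u(x^*)|\le1/8$ and $|H|\le1/16$ on this set. Then $W(x^*)\ge15/16$, whereas $W<1/2$ on $\partial B_R(x^*)$. So $W$ attains its maximum at a point $\hat x\in B_R(x^*)$, and at this point
\begin{equation}\label{large}
|q|^2\ge S/2,\qquad P^2\ge cS,\qquad |Du|\ge1 .
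\end{equation}

Suppose that $\hat x\in\partial\Omega$. By \eqref{basic}, \eqref{Lu} and \eqref{large},
\begin{gather*}
N\CB(u-u(x^*))^2\ge N\nu S-CE,\qquad \CB H\ge-CN_1M\ge-CS,\\
R^{-2}\big|\CB|x-x^*|^2\big|\le CR^{-2}S^{-1/2}E\le CE .
\end{gather*}
With \eqref{Bw} this gives $\CB W\ge(N\nu-C)S$, which is impossible for large $N$.

Suppose that $\hat x\in\Omega$. Now
\begin{gather*}
N\CL(u-u(x^*))^2\ge(N\nu-C)P^2-C\vartheta|Dv|,\\
R^{-2}\big|\CL|x-x^*|^2\big|\le CR^{-2}J/P\le CR^{-2}S^{-1/2}|Dv|+CP^2 .
\end{gather*}
Since $R^{-4}M^2/S\le S\le CP^2$, we have
\begin{equation}\label{absorb}
CR^{-2}S^{-1/2}|Dv|\le\tfrac\nu8M^{-2}|Dv|^2+CP^2 .
\end{equation}
Hence, by \eqref{Lw},
\begin{equation}\label{WH}
\CL(W-H)\ge\tfrac\nu8M^{-2}|Dv|^2+(N\nu-C)P^2-C\vartheta|Dv| .
\end{equation}
In case (b) we have $\vartheta\le CS^{-1/2}$, so the last term is absorbed as in \eqref{absorb}. Thus $\CL W>0$ for large $N$, a contradiction.

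In case (a) we use $H$. By \eqref{basic}, $|v|^2|e|\le C(|v||Dv|+|v|^2P)$. Together with \eqref{v2} and \eqref{ell} this gives
$$
\CL(t^{2-\gamma}|v|^2)\ge\nu t^{2-\gamma}|Dv|^2-Ct^{1-\gamma}\ell|Dv|-CF\ge\tfrac\nu2t^{2-\gamma}|Dv|^2-CF .
$$
Further, (a) and \eqref{large} imply $|e|\le C(|Dv|/S+P)$, and $N_1\ell\le S$. So, for small $R$,
$$
\CL(-N_1\Psi)\ge N_1\nu F-CN_1\ell(1+|e|)\ge\tfrac\nu2N_1F-C|Dv| .
$$
Adding these inequalities to \eqref{WH}, with $N$ large, we obtain
$$
\CL W\ge\tfrac\nu8\big(M^{-2}+t^{2-\gamma}\big)|Dv|^2-C|Dv|+\big(\tfrac\nu2N_1-C\big)F .
$$
The first two terms add up to at least $-C\min\{M^2,t^{\gamma-2}\}\ge-CF$. Thus $\CL W>0$ for large $N_1$, again a contradiction.
\end{proof}

\begin{lemma}\label{tangential}
$M+Q\le C$.
\end{lemma}

\begin{proof}
By Lemma~\ref{half} it suffices to bound $M$. Suppose that $M$ is large. Put $S=\Gamma M$ and $\delta=M^{-1-\gamma}$. By Lemma~\ref{interior}, $|v|\le CM^{1-\gamma^2}\le M/2$ for $\delta\le t\le T$. In the layer $\Omega_\delta$ consider
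$$
W=\frac{|v|^2}{M^2}+\frac{|q|^2}{4S}+\eta\Big(\frac t\delta+\Big(\frac t\delta\Big)^{3/2}\Big),\qquad 0<\eta\le\tfrac18 .
$$
We have $\max W\ge1$, while $W\le3/4$ for $t=\delta$. So at a maximum point $t<\delta$ and $|v|^2\ge M^2/2$; in particular, $P\ge cM$.

If this point is on $\partial\Omega$, then \eqref{Bw} gives
$$
\CB W\ge\nu\eta M^{1+\gamma}-CM .
$$
If it is interior, then \eqref{Lw} and the bound $|e|\le C(|Dv|/M+P)$ give
\begin{align*}
\CL W&\ge\tfrac\nu8M^{-2}|Dv|^2-CP^2+\tfrac34\nu\eta\,\delta^{-3/2}t^{-1/2}-C\eta\delta^{-1}\big(|Dv|/M+P\big)\\
&\ge\tfrac34\nu\eta\,\delta^{-3/2}t^{-1/2}-C\eta^2\delta^{-2}-CP^2\\
&\ge\big(\tfrac34\nu\eta-C\eta^2-CM^{\gamma^2-\gamma}\big)\delta^{-3/2}t^{-1/2}.
\end{align*}
In the last line we used $P^2\le CM^2t^{-\gamma}$, $\gamma\le1/2$ and $M^2\delta^{2-\gamma}=M^{\gamma^2-\gamma}$. Fix $\eta$ small. Then both cases are impossible once $M$ exceeds a constant determined by the data.
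\end{proof}

We return to the proof of Theorem~\ref{apriori}. We now know that $P^2\le Ct^{-\gamma}$ and $|e|\le C(|Dv|+P)$ in $\Omega_T$, and that $E+|f|\le C(1+|Xv|)$ on $\partial\Omega$.

\smallskip
\textit{H\"older estimate for $v$.} We use the auxiliary functions of Ladyzhenskaya and Ural'tseva (\cite{LU68}, \cite[Section~13.3]{GT01}). Let $\tilde w=\pm v_i+\epsilon|v|^2$, where $\epsilon=(16\sqrt nM)^{-1}$. By \eqref{convert}, the operator $B=\CB-f^hX_h$ satisfies \eqref{B1} and \eqref{B2} with controlled constants. From \eqref{LZ}--\eqref{v2} we get
\begin{align*}
L\tilde w&\ge\epsilon\nu|Dv|^2-C(|Dv|+P^2)-C(|Dv|+P)|D\tilde w|\ge-C|D\tilde w|^2-Ct^{-\gamma},\\
B\tilde w&\ge\epsilon\nu|Xv|^2-C(1+|Xv|)(1+|X\tilde w|)\ge-C|X\tilde w|^2-C .
\end{align*}
Since $Lt^{2-\gamma}\ge ct^{-\gamma}$ in $\Omega_T$, for a suitable $C_0$ the functions
$$
w_i^\pm=\pm v_i+\epsilon|v|^2+C_0t^{2-\gamma}\in\CV
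$$
satisfy the differential inequalities of Corollary~\ref{decay}, after flattening near a point $x^0\in\partial\Omega$.

Let $\omega=\max_j\osc_{\CQ_{\Lambda r}}v_j$, and let the maximum be attained for $j=i$. The oscillation of $\epsilon|v|^2$ over $\CQ_{\Lambda r}$ is at most $\omega/8$. So for one choice of the sign
$$
w_i^\pm\le\max_{\CQ_{\Lambda r}}w_i^\pm-\tfrac38\omega+Cr\quad\text{on at least half of }\CQ_r .
$$
For this sign the corollary gives $\osc_{\CQ_r}w_i^\pm\le\osc_{\CQ_{\Lambda r}}w_i^\pm-c\omega+Cr$. The sum $\Sigma(r)=\sum_{j,\pm}\osc_{\CQ_r}w_j^\pm$ satisfies $\Sigma(\Lambda r)\le3n\omega+Cr$. Hence $\Sigma(r)\le(1-c)\Sigma(\Lambda r)+Cr$. Iterating, and using $2v_j=w_j^+-w_j^-$, we find $\gamma_1\in(0,\frac12]$ such that
\begin{equation}\label{vH}
|v(x)-v(x^0)|\le C|x-x^0|^{\gamma_1},\qquad x\in\Omega_T,\ x^0\in\partial\Omega .
\end{equation}

\smallskip
\textit{The full gradient.} Put $h=u-u(x^0)-du(x^0)\cdot(x-x^0)$. By \eqref{vH}, $|h|\le C|x-x^0|^{1+\gamma_1}$ on $\partial\Omega$. Also $|Lh|\le Ct^{-\gamma}\le Ct^{\gamma_1-1}$. In a thinner collar, and for large $C_0$, the function
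$$
\phi=|x-x^0|^{1+\gamma_1}+C_0(t-t^{1+\gamma_1})
$$
satisfies $L\phi\le-t^{\gamma_1-1}$. Therefore $|h|\le C\phi\le C|x-x^0|$, and \eqref{intgrad} gives $|Du|\le C$ in $\Omega$.

The interior H\"older estimate for the gradient \cite[Theorem~13.6]{GT01} and the Schauder estimate in the balls $B_{t(x)/2}(x)$ now give $|D^2u|\le C/t$. Thus $|Da^{ij}|+|e|+|\CL v_i|\le C/t$ near $\partial\Omega$. The interior $W^2_p$-estimate, $p>n$, for $v_i-v_i(x)$, together with \eqref{vH}, yields
$$
|Dv(x)|\le C\big(1+t^{-1}\osc_{B_{t/2}(x)}v\big)\le Ct^{\gamma_1-1}.
$$
By \eqref{basic}, $|D^2u|\le Ct^{\gamma_1-1}$, and so $\|u\|_{\C^{1,\gamma_1}(\overline\Omega)}\le C$. Finally, Lemma~\ref{schauder} applied to \eqref{bc} gives \eqref{main} with $\lambda=\gamma_1/3$.
\end{proof}

We call $u\in\C^1(\overline\Omega)\cap\C^2(\Omega)$ a \emph{classical solution} if the derivatives $X_k(X_lu)$, taken along the integral curves of $X_k$, exist and are continuous on $\partial\Omega$, and \eqref{eq}--\eqref{bc} hold at every point.

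\begin{thm}\label{existence}
Let $X_1,\dots,X_m$ be arbitrary smooth vector fields on $\partial\Omega$. Assume \eqref{A1}--\eqref{A3}, \eqref{V1}, \eqref{V2} and
\begin{equation}\label{sign}
z\,a(x,z,0)\ge0,\qquad z\,b(x,z,0,0)>0\qquad\text{for }|z|>M_0 .
\end{equation}
Then the problem \eqref{eq}--\eqref{bc} has a classical solution satisfying \eqref{main}.
\end{thm}

\begin{proof}
\textit{Step 1: regularization.} For $\epsilon\in(0,1]$ let $\widehat X=(X_1,\dots,X_m,\epsilon d_1,\dots,\epsilon d_n)$. Take a smooth function $\chi_0$ with values in $[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[4,\infty)$. For $\hat q=(q,q')\in\R^m\times\R^n$ put $\chi=\chi_0(|q'|^2/\jb q^2)$ and
$$
\widehat A=\diag\big(\chi A+(1-\chi)I,\ I\big),\qquad \hat b=\chi\,b(x,z,q,p)+(1-\chi)\,b(x,z,0,p).
$$
On the support of $\chi$ the quantities $\jb q$ and $\jb{\hat q}$ are comparable, and $|D\chi|\le C/\jb{\hat q}$. For $\tau\in[0,1]$ put $b_\tau=\tau\hat b+(1-\tau)(p\cdot\n+z)$ and consider the problem
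\begin{equation}\label{homotopy}
-a^{ij}D_iD_ju+\tau a=0\ \text{ in }\Omega,\qquad -\widehat A^{kl}\widehat X_k\widehat X_lu+b_\tau=0\ \text{ on }\partial\Omega .
\end{equation}
It satisfies \eqref{sign} and the hypotheses of Theorem~\ref{apriori}, with constants independent of $\epsilon$ and $\tau$. Let $\lambda$ be the corresponding exponent.

\smallskip
\textit{Step 2: a priori bound.} Let $u\in\C^{2,\lambda}(\overline\Omega)$ solve \eqref{homotopy}. The boundary operator is nondegenerate. So Schauder theory, applied first on $\partial\Omega$ and then in $\Omega$, shows that $u\in\C^3(\overline\Omega)$.

Suppose that $\max u>M_0$. In the set $\{u>M_0\}$ we have $a^{ij}D_iD_ju\ge-C_u|Du|$ by \eqref{sign}, so the maximum is attained on $\partial\Omega$. At a maximum point there, $\widehat Xu=0$ and $Du=s\n$ with $s\ge0$. Hence
$$
0\ge\widehat A^{kl}\widehat X_k\widehat X_lu=b_\tau(x,u,0,s\n)\ge b_\tau(x,u,0,0)>0,
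$$
which is absurd. The minimum is treated in the same way. Thus $|u|\le M_0$, and \eqref{main} holds for the family $\widehat X$, uniformly in $\epsilon$ and $\tau$.

\smallskip
\textit{Step 3: solvability for $\epsilon>0$.} For $w\in\C^{1,\lambda}(\overline\Omega)$ let $\mathcal Tw$ be the solution $u$ of the linear problem
\begin{align*}
-a^{ij}(x,w,Dw)D_iD_ju&=-a(x,w,Dw),\\
-\widehat A^{kl}(x,w,\widehat Xw)\widehat X_k\widehat X_lu+\partial_\n u+u&=\partial_\n w+w-\hat b(x,w,\widehat Xw,Dw).
\end{align*}
By Proposition~\ref{LT}, $\mathcal T$ maps bounded subsets of $\C^{1,\lambda}(\overline\Omega)$ to bounded subsets of $\C^{2,\lambda}(\overline\Omega)$. So it is compact in $\C^{1,\lambda}(\overline\Omega)$, and it is continuous by uniqueness for the linear problem. The equation $u=\tau\mathcal Tu$ is exactly \eqref{homotopy}. By Step~2 and the Leray--Schauder theorem \cite[Theorem~11.3]{GT01}, the problem \eqref{homotopy} with $\tau=1$ has a solution $u_\epsilon$.

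\smallskip
\textit{Step 4: passage to the limit.} By \eqref{main} and the interior Schauder estimates, along a sequence $\epsilon\to0$ we have $u_\epsilon\to u$ in $\C^1(\overline\Omega)$ and in $\C^2_{\rm loc}(\Omega)$, and all the functions $\widehat X_k\widehat X_lu_\epsilon$ converge uniformly on $\partial\Omega$. Integration along the curves of $X_k$ shows that $X_kX_lu$ exists and is the limit of $X_kX_lu_\epsilon$. The function $\epsilon^2d_id_iu_\epsilon$ tends to zero in the sense of distributions, hence uniformly. Finally, $\chi=1$ along $u_\epsilon$ for small $\epsilon$, because $|\epsilon\,du_\epsilon|\le1$. So $u$ solves \eqref{eq}--\eqref{bc} and inherits \eqref{main}.
\end{proof}

\section{Concluding remarks and open problems}\label{sec5}

\textbf{1.} The constants in \eqref{main} depend on the fields $X_k$ only through their number and an upper bound for their $\C^2$-norms. One problem may therefore be of oblique derivative type on a part of $\partial\Omega$, partially degenerate on another part and uniformly elliptic on a third. The estimate is also uniform when some of the fields are multiplied by a parameter tending to zero.

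\smallskip

\textbf{2.} The coefficients are merely measurable in Theorem~\ref{holder}, but differentiable in Theorem~\ref{existence}. In the latter, the kernel of the boundary matrix is determined by the fields $X_k$ and does not depend on the solution, and $A^{kl}$ depends on the gradient only through $Xu$. Boundary matrices without this structure are not covered. In particular, we do not claim to contain the results of \cite{AN97,AN98,N04} on complete degeneracy.

\subsection*{Open problems and directions for further research}
Condition \eqref{A3} enters only in the interior part of the proof of Lemma~\ref{half}. We do not know whether it can be dropped. We have also not studied the boundary regularity of the second derivatives other than $X_kX_lu$.

The H\"older estimate holds with the exponent $2$ in \eqref{slow} and, for $n\ge5$, fails with every exponent less than $1$. It would be interesting to find the critical exponent, and to settle the dimensions $n=3,4$.

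Finally, strict obliqueness is essential in \eqref{key}, since the directions in the kernel of $\alpha$ are controlled only through the interior of the domain. Problems in which $\alpha$ and $\beta\cdot\n$ degenerate at the same points will need other ideas.

\end{document}
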